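# A Short Proof of the Two-Scale Diffusion Approximation for Many-Server Queues with Overdispersed Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a many-server queue with abandonment whose arrival intensity is a Cox–Ingersoll–Ross (CIR) process with mean $\lambda$ and variance of order $\lambda^{1+\alpha}$, where $\alpha\in[0,1)$. Huang, Ji and Zhang (2026) bounded the steady-state error of two diffusion approximations of this queue. One keeps the CIR intensity, and the other substitutes an Ornstein–Uhlenbeck (OU) process. Their proof rests on Malliavin-calculus estimates for a degenerate two-dimensional Poisson equation. We prove both of their theorems by a short argument that conditions on the intensity path and estimates only the first derivative of a one-dimensional flow. The argument also gives more. Under variance matching, the CIR-preserving diffusion has error $O(\lambda^{-(1+\alpha)/2})$ for all service and abandonment rates. For unequal rates and $\alpha>0$, this improves the earlier bound $O(\lambda^{-(2+\alpha)/4})$, is sharp, and answers a question of those authors.

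## 1. Introduction

Demand in large service systems often varies far more than a Poisson model allows, and busy spells tend to last. A Poisson process with a random, mean-reverting intensity captures both effects. A queue fed by such a process has two sources of noise. The individual arrivals and departures produce fluctuations of order $\lambda^{1/2}$, and the intensity produces fluctuations of order $\lambda^{(1+\alpha)/2}$.

Huang, Ji and Zhang (2026), cited below as HJZ, proposed two diffusion models that keep both sources, and proved steady-state error bounds for them. Two features make such bounds hard to obtain. The volatility of the scaled queue length vanishes as $\lambda$ grows, and its drift has a kink where all servers become busy. HJZ bound second and third derivatives of the solution of a Poisson equation, pointwise in the state. In the CIR case this requires Malliavin integration by parts, a feedback control with singular gain, and weights that blow up at zero intensity.

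We show that these derivative bounds can be avoided. Once the intensity path is fixed, the queue and the diffusion are both one-dimensional. After a convolution at the right scale, the gap between their generators is controlled by the oscillation of a *first* derivative over a short interval. That oscillation is needed only on average, and its average is governed by the probability of being close to full occupancy.

### 1.1 Main Contributions

First, we give a self-contained proof of Theorems 1 and 2 of HJZ, for all of their test functions and volatilities. It consists of a moment bound, a Taylor expansion, and one coupling. Both theorems come from the same argument, and we use no lemma of HJZ.

Second, our bounds are stronger. They contain no negative power of the queue-length volatility, allow that volatility to be zero, and hold at every admissible $\lambda$. HJZ (Section 7) ask whether a smooth function of the queue length attains their rate $\lambda^{-(2+\alpha)/4}$ when the service and abandonment rates differ. For $\alpha>0$ the answer is no.

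### 1.2 Related Works

**Steady-State Diffusion Approximations.** Error bounds through the Poisson equation were developed for queues by Gurvich (2014), Braverman, Dai and Feng (2016), and Braverman and Dai (2017). The closest work is HJZ, which contains the only earlier proof of these theorems that we know. We take from HJZ the model, the Lyapunov function, the smoothing of the drift, synchronous coupling, and the square-root change of variable for the intensity. We also take their insight that the kink matters only through the time spent near full occupancy, and that intensity noise keeps this time short. We compare generators over a finite horizon, in the manner of Lindeberg and Duhamel. Jin, Pang, Pei and Xu (2026) do this, with a smoothed drift, for many-server queues with heavy-tailed batch arrivals.

**Mollification and Anti-Concentration.** Convolving the solution of a degenerate equation before inserting it into a difference scheme is a technique from numerical analysis; see Krylov (1997) and Dong and Krylov (2005). The error this creates is a commutator of the kind studied by DiPerna and Lions (1989). To bound the probability of a short interval, we perturb the noise so that its law barely changes while the variable of interest leaves the interval. This idea is the basis of Chatterjee (2019), who also traces its history. We use a monotone version that accommodates polynomial weights.

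### 1.3 Notation and Organization

We write $x^\pm=\max(\pm x,0)$, $\mathbb I\{\cdot\}$ for an indicator, $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm, and $\pi(h)=\int h\,d\pi$. Subscripts $y$ on a function are partial derivatives. A constant $C$ may change between lines and depends only on the parameters $\mu,\theta,\kappa,\sigma,\alpha,B_\beta,\bar c,m$ introduced below. A constant $C_p$ may also depend on $p$.

Section 2 defines the queue and the two diffusions. Section 3 states the results and sets up the argument. Section 4 compares it with the proof of HJZ, and Section 5 concludes. The Supplementary Material contains the complete proofs.

## 2. Problem Formulation

The system has $n$ servers. Service and patience times are independent and exponential, with rates $\mu$ and $\theta$. Given the path of the intensity $I$, arrivals are Poisson with rate $I_t$, where
$$dI_t=\kappa(\lambda-I_t)\,dt+\sigma\sqrt{\lambda^\alpha I_t}\,dB_2(t)$$
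and $B_2$ is a standard Brownian motion.

**Assumption 1.** $\mu,\theta,\kappa,\sigma>0$, $\alpha\in[0,1)$, $\lambda\ge1$, and $2\kappa\lambda^{1-\alpha}\ge\sigma^2$.

We use the classical facts about this equation. It has a pathwise unique strong solution, and solutions driven by the same Brownian motion stay ordered (Karatzas and Shreve 1991, Section 5.2). Under Assumption 1, a solution with a positive initial value never reaches zero. The stationary law is Gamma, with mean $\lambda$ and variance $\sigma^2\lambda^{1+\alpha}/(2\kappa)$.

### 2.1 The Scaled Queue

Put
$$\delta=\lambda^{-(1+\alpha)/2},\qquad \varepsilon=\lambda^{-(1-\alpha)/2},\qquad r=\lambda^{-\alpha},\qquad \beta=\delta(n\mu-\lambda),$$
so that $\delta\le\varepsilon\le1$. Let $Q_t$ be the number of customers in the system, and set $X_t=\delta(Q_t-n)$ and $Z_t=\delta(I_t-\lambda)$. Write
$$g(y)=\theta y^+-\mu y^-,\qquad a_0=\min(\mu,\theta),\qquad a_1=\max(\mu,\theta).$$
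Then
$$dZ_t=-\kappa Z_t\,dt+\sigma\sqrt{1+\varepsilon Z_t}\,dB_2(t).\tag{1}$$
Given the path of $Z$, the process $X$ is a birth–death process on $\delta(\mathbb Z_+-n)$. From state $y$ it jumps
$$\text{by }+\delta\text{ at rate }\lambda+Z_t/\delta,\qquad\text{by }-\delta\text{ at rate }\lambda+(\beta+g(y))/\delta.\tag{2}$$

### 2.2 The Two Diffusion Approximations

Let $B_1$ be a standard Brownian motion independent of $B_2$. For $D\in\{\mathrm{CIR},\mathrm{OU}\}$, define
$$dY^D_t=[Z^D_t-\beta-g(Y^D_t)]\,dt+c\,dB_1(t),\tag{3}$$
where $Z^{\mathrm{CIR}}$ solves (1) and $dZ^{\mathrm{OU}}_t=-\kappa Z^{\mathrm{OU}}_t\,dt+\sigma\,dB_2(t)$.

**Assumption 2.** $|\beta|\le B_\beta$ and $0\le c\le\bar c$, for fixed constants $B_\beta$ and $\bar c\ge\sqrt2$.

Both $\beta$ and $c$ may vary with $\lambda$. The *variance mismatch* is
$$\Gamma=|r-c^2/2|,$$
and *variance matching* is the choice $c=\sqrt{2r}$.

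By Lemma 1 below, $(X,Z)$ and $(Y^D,Z^D)$ have unique stationary distributions $\pi^X$ and $\pi^D$. Let $w(y,u)=1+|y|+|u|$, and fix an integer $m\ge2$ and a constant $H>0$. The test functions are those of HJZ, namely all $h\in C^2(\mathbb R^2)$ with
$$|h|\le Hw^m,\qquad|\nabla h|\le Hw^{m-1},\qquad\|\nabla^2h\|\le Hw^{m-2}.\tag{4}$$

## 3. Analysis of the Diffusion Approximations

### 3.1 Steady-State Error Bounds

**Theorem 1.** *Under Assumptions 1 and 2, every $h$ satisfying (4) obeys*
$$|\pi^X(h)-\pi^{\mathrm{CIR}}(h)|\le CH(\delta+\Gamma),\qquad|\pi^X(h)-\pi^{\mathrm{OU}}(h)|\le CH(\varepsilon+\Gamma).$$

The two main theorems of HJZ follow at once. Let $\chi=1$ if $\mu=\theta$, and let $\chi=c^{-1/2}$ otherwise.

**Corollary 1 (HJZ, Theorems 1 and 2).** *Under the hypotheses of Theorem 1, if $c>0$, then*
$$|\pi^X(h)-\pi^{\mathrm{OU}}(h)|\le CH(\chi\Gamma+\varepsilon),\qquad|\pi^X(h)-\pi^{\mathrm{CIR}}(h)|\le CH\chi(\delta+\Gamma).$$
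*Under variance matching, the OU error is $O(\lambda^{-(1-\alpha)/2})$. The CIR error is $O(\lambda^{-(1+\alpha)/2})$ if $\mu=\theta$ and $O(\lambda^{-(2+\alpha)/4})$ if $\mu\ne\theta$.*

Indeed, $\chi\ge\bar c^{-1/2}$, and variance matching gives $\Gamma=0$ and $\delta c^{-1/2}\le\lambda^{-(2+\alpha)/4}$. Theorem 1 shows that the factor $\chi$ is unnecessary. This agrees with the experiments of HJZ (Section 6), where the CIR error at $\alpha=0.6$ and $\mu\ne\theta$ decays roughly like $\lambda^{-0.8}$.

### 3.2 Sharpness of the CIR Bound

HJZ (Proposition 1) show that the OU rate $\varepsilon$ is sharp. The next result, which is not needed for Theorem 1, does the same for the CIR rate $\delta$.

**Proposition 1.** *Let Assumptions 1 and 2 hold with $\alpha\in(0,1)$ and $c=\sqrt{2r}$. The function $h(y,u)=3y^2(u-\beta-g(y))+6ry$ satisfies (4) with $m=3$ and with $H$ independent of $\lambda$, and*
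$$\liminf_{\lambda\to\infty}\ \delta^{-1}|\pi^X(h)-\pi^{\mathrm{CIR}}(h)|\ge\frac{3a_0\sigma^2}{\kappa(a_1+\kappa)^2}.$$

### 3.3 Generator Comparison along a Fixed Intensity Path

Fix an even, smooth probability density $\rho$ supported in $[-1,1]$, and let $\rho_a(x)=\rho(x/a)/a$. The smoothed drift $\tilde g=g*\rho_\delta$ satisfies
$$a_0\le\tilde g'\le a_1,\qquad|\tilde g-g|\le a_1\delta,\qquad\tilde g=g\ \text{ outside }(-\delta,\delta).\tag{5}$$
It serves only to make the backward equation below hold classically.

Let $(X_t,Z_t)_{t\ge-1}$ be stationary, and let $B_1$ be independent of it. For $0\le t\le s$, define $\Phi_{t,s}(y)$ pathwise by
$$\Phi_{t,s}(y)=y+\int_t^s\big[Z_\tau-\beta-\tilde g(\Phi_{t,\tau}(y))\big]\,d\tau+c\,[B_1(s)-B_1(t)].$$
Differentiation in $y$ gives
$$\partial_y\Phi_{t,s}(y)=\exp\Big(-\int_t^s\tilde g'(\Phi_{t,\tau}(y))\,d\tau\Big)\le e^{-a_0(s-t)}.\tag{6}$$
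The *spliced process*
$$Y_s=\Phi_{0,s}(X_0),\qquad s\ge0,$$
starts where the queue is at time $0$ and then follows the smoothed diffusion.

For a horizon $T$, set
$$f(t,y)=\mathbb E\big[h(\Phi_{t,T}(y),Z_T)\,\big|\,Z\big],\qquad F(t,\cdot)=f(t,\cdot)*\rho_\eta,\qquad\eta=\sqrt\delta,\tag{7}$$
where the conditioning is on the whole path of $Z$. Note that $\delta\le\eta\le1$.

We apply Dynkin's formula to $F(t,X_t)$. The choice of $\eta$ balances two errors. The convolution costs $\eta^2$. The jumps up and down cancel to leading order in the third term of the Taylor expansion, so replacing them by Brownian motion costs $\delta^2/\eta^2$. Both costs equal $\delta$.

Lemma 2 makes this precise in terms of the oscillation of $f_y$ over an interval of length $4\eta$. By (6), two nearby trajectories have the same derivative except for the time they spend near the kink. The proof therefore reduces to the estimate of Lemma 3,
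$$\mathbb E\big[w(Y_t,Z_t)^m\,\mathbb I\{|Y_s|\le3\eta\}\big]\le C\eta\qquad(s,t\ge0).$$
To obtain it, we give $B_2$ a constant drift of order $\eta$ for one unit of time. This changes expectations by $O(\eta)$, and with high probability it moves $Y_s$ across the whole interval $[-3\eta,3\eta]$.

## 4. Comparison with the Poisson-Equation Proof

The table shows what replaces each part of the proof of HJZ.

| Task | HJZ | This paper |
|---|---|---|
| Equation | Two-dimensional Poisson equation, with elliptic regularity | One-dimensional backward equation |
| Derivatives estimated | $f_{yy},f_{yu},f_{uu},f_{yuu},f_{yyy}$, pointwise | $f_y$ and its oscillation, on average |
| Time near the kink | Malliavin integration by parts with a feedback control | One constant Cameron–Martin shift |
| Intensity near zero | Inverse moments and boundary weights | Markov's inequality |
| OU theorem | Its own derivative bounds | Synchronous coupling with the CIR case |

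The proof never uses $B_1$ for smoothing, which is why no negative power of $c$ appears.

## 5. Conclusion

The error of the CIR-preserving diffusion is at most a constant times the jump size plus the variance mismatch, whether or not the drift has a kink. Passing to the OU intensity adds a term of order $\varepsilon$. Our argument uses two derivatives of the test function, so it does not settle the corresponding question for delay probabilities, which HJZ also raise.

## References

Braverman A, Dai JG (2017) Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems. *Ann. Appl. Probab.* 27(1):550–581.

Braverman A, Dai JG, Feng J (2016) Stein's method for steady-state diffusion approximations: An introduction through the Erlang-A and Erlang-C models. *Stochastic Systems* 6(2):301–366.

Chatterjee S (2019) A general method for lower bounds on fluctuations of random variables. *Ann. Probab.* 47(4):2140–2171.

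DiPerna RJ, Lions PL (1989) Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* 98:511–547.

Dong H, Krylov NV (2005) Rate of convergence of finite-difference approximations for degenerate linear parabolic equations with $C^1$ and $C^2$ coefficients. *Electron. J. Differential Equations* 2005(102):1–25.

Friedman A (1975) *Stochastic Differential Equations and Applications*, Vol. 1 (Academic Press, New York).

Gurvich I (2014) Diffusion models and steady-state approximations for exponentially ergodic Markovian queues. *Ann. Appl. Probab.* 24(6):2527–2559.

Huang J, Ji J, Zhang X (2026) Two-scale diffusion approximations for many-server queues with overdispersed arrivals. arXiv:2611.32695.

Jin X, Pang G, Pei Q, Xu L (2026) Many-server queues with heavy-tailed batch arrivals and reneging. arXiv:2612.05182.

Karatzas I, Shreve SE (1991) *Brownian Motion and Stochastic Calculus*, 2nd ed. (Springer, New York).

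Krylov NV (1997) On the rate of convergence of finite-difference approximations for Bellman's equations. *Algebra i Analiz* 9(3):245–256.

---

# Supplementary Material

Assumptions 1 and 2 are in force throughout.

## EC.1 Stationary Moments and Generator Comparison

### EC.1.1 Stationary Distributions and Moment Bounds

**Lemma 1.** *Each of $(X,Z)$, $(Y^{\mathrm{CIR}},Z^{\mathrm{CIR}})$ and $(Y^{\mathrm{OU}},Z^{\mathrm{OU}})$ has a unique stationary distribution $\pi$, and $\pi(w^p)\le C_p$ for every even $p\ge2$. Moreover, the processes of Section 3.3 satisfy, for all $s\ge0$,*
$$\mathbb E\,w(Y_s,Z_s)^p\le C_p,\qquad\mathbb E\sup_{s-1\le\tau\le s}|Z_\tau|^p\le C_p.$$

*Proof.* Let $\mathcal G$ be the generator of one of the three processes, or of $(Y,Z)$. In each case the drift of $y$ is within $a_1$ of $u-\beta-g(y)$, both variance rates are at most $Cw$, and jumps have size at most $1$. Since $yg(y)\ge a_0y^2$, Taylor's formula gives
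$$\mathcal Gy^p\le-pa_0y^p+p|y|^{p-1}|u|+C_pw^{p-1},\qquad\mathcal Gu^p\le-p\kappa u^p+C_pw^{p-1}.$$
By Young's inequality, $\Lambda=1+y^p+M_pu^p$ satisfies $\mathcal G\Lambda\le-\gamma\Lambda+C_p$ if $M_p$ is large enough. Here $M_p$ and $\gamma>0$ do not depend on $\lambda$ or $c$. Dynkin's formula with localization shows that the semigroup obeys
$$P_t\Lambda\le e^{-\gamma t}\Lambda+C_p.$$
For any stationary $\pi$ and any $k>0$, this gives $\pi(\Lambda\wedge k)\le\pi\big((e^{-\gamma t}\Lambda+C_p)\wedge k\big)$. Letting $t\to\infty$ and then $k\to\infty$ yields $\pi(\Lambda)\le C_p$.

For existence and uniqueness, run two copies of a process with the same Brownian motions. For the queue, let the copies share births and deaths at the largest possible rates. Denote the differences of the coordinates by $\Delta y_t$ and $\Delta u_t$. The intensities stay ordered and have linear drift, so $\mathbb E|\Delta u_t|=e^{-\kappa t}|\Delta u_0|$. Because $g$ has slope at least $a_0$,
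$$\tfrac{d}{dt}\mathbb E|\Delta y_t|\le-a_0\,\mathbb E|\Delta y_t|+\mathbb E|\Delta u_t|.$$
Thus, for $t>0$, $P_t$ strictly contracts the Wasserstein-1 distance associated with $|\Delta y|+2|\Delta u|/\kappa$ on the closed state space. Banach's fixed-point theorem gives exactly one stationary law with a finite first moment, and we have shown that every stationary law has a finite first moment.

The bound for $(Y_s,Z_s)$ follows from the bound on $P_t\Lambda$, since $(Y_0,Z_0)$ has law $\pi^X$. The last bound follows from (1), stationarity, and the Burkholder–Davis–Gundy inequality. ∎

### EC.1.2 Generator Comparison

Fix the path of $Z$. By (2), the generator of $X$ at time $t$ is
$$\mathcal G_t\phi(y)=b\,\frac{\phi(y+\delta)-\phi(y-\delta)}{2\delta}+A\,\frac{\phi(y+\delta)-2\phi(y)+\phi(y-\delta)}{\delta^2},\tag{EC.1}$$
where
$$b=Z_t-\beta-g(y),\qquad A=r+\tfrac\delta2\big(Z_t+\beta+g(y)\big).$$
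With $w=w(y,Z_t)$, we have $|b|+|A|\le Cw$ and $|A-c^2/2|\le\Gamma+C\delta w$.

We use Kolmogorov's backward equation in the following standard form (Friedman 1975, Chapter 5, Sections 5–6). Consider an SDE with constant volatility $c\ge0$, whose drift is continuous in $(t,y)$ and has bounded, continuous first and second derivatives in $y$. Suppose the terminal function is $C^2$ and, together with its first two derivatives, grows at most polynomially. Then its expectation, as a function of the starting point $(t,y)$, is $C^{1,2}$ and solves the backward equation.

For the function $f$ in (7), this equation reads
$$\partial_tf+\big(Z_t-\beta-\tilde g(y)\big)f_y+\tfrac{c^2}2f_{yy}=0.\tag{EC.2}$$
For fixed $\lambda$, $T$ and $Z$, the first two $y$-derivatives of $\Phi_{t,T}$ are bounded. Hence $f$ and the derivatives in (EC.2) grow at most polynomially in $y$, uniformly in $t\in[0,T]$.

Define
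$$\Omega(t,y)=\sup_{|x|\le2\eta}|f_y(t,y+x)-f_y(t,y)|,$$
$$R(t,y)=w(y,Z_t)\,\Omega(t,y)+|f_y(t,y)|\,\mathbb I\{|y|\le2\eta\}.$$

**Lemma 2.** *For $0\le t\le T$ and every state $y$ of the queue,*
$$|(\partial_t+\mathcal G_t)F(t,y)|\le C\,\frac{\delta+\Gamma}{\eta}\,R(t,y).$$

*Proof.* We suppress $t$, and write $\Omega=\Omega(t,y)$ and $w=w(y,Z_t)$. Convolving (EC.2) with $\rho_\eta$ gives
$$\partial_tF+bF_y+\tfrac{c^2}2F_{yy}=\int\rho_\eta(x)\,[\tilde g(y-x)-g(y)]\,f_y(y-x)\,dx.$$
By (5), the bracket is at most $2a_1\eta$ in absolute value. Its $\rho_\eta$-average is $(g*\rho_\delta*\rho_\eta-g)(y)$. This vanishes for $|y|>2\eta$, because $\rho$ is even and $g$ is linear on each half-line. Replacing $f_y(y-x)$ by $f_y(y)$, at a cost of at most $\Omega$, we obtain
$$\big|\partial_tF+bF_y+\tfrac{c^2}2F_{yy}\big|\le2a_1\eta\,\big(\Omega+|f_y(y)|\,\mathbb I\{|y|\le2\eta\}\big).\tag{EC.3}$$

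The derivatives of $\rho_\eta$ integrate to zero. So for $k\in\{2,3,4\}$ and $|z-y|\le\delta$,
$$|\partial_y^kF(z)|=\Big|\int\rho_\eta^{(k-1)}(x)\,[f_y(z-x)-f_y(y)]\,dx\Big|\le C\eta^{1-k}\Omega.$$
The two central differences in (EC.1) differ from $F_y$ and $F_{yy}$ by at most $\delta^2\sup|\partial_y^3F|$ and $\delta^2\sup|\partial_y^4F|$, respectively, with suprema over $[y-\delta,y+\delta]$. Therefore
$$\big|\mathcal G_tF-bF_y-\tfrac{c^2}2F_{yy}\big|\le Cw\,\Omega\Big(\frac{\delta^2}{\eta^2}+\frac{\delta^2}{\eta^3}+\frac{\delta+\Gamma}{\eta}\Big).\tag{EC.4}$$
Add (EC.3) and (EC.4), and use $\delta^2/\eta^2\le\delta^2/\eta^3=\eta=\delta/\eta$. ∎

## EC.2 Proof of Theorem 1 and Related Results

### EC.2.1 Steady-State Error Bounds

The proof uses Lemmas 1 and 2, together with Lemma 3, which is proved in the next subsection.

*Proof of Theorem 1.* **Step 1: the mean of $R$.** We claim that
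$$\mathbb E\,R(t,X_t)\le CH\eta\,(1+T-t)\,e^{-a_0(T-t)}.\tag{EC.5}$$
By stationarity, it suffices to treat $t=0$ with $T$ arbitrary.

Let $|y-X_0|\le2\eta$. By (6), $|\Phi_{0,s}(y)-Y_s|\le2\eta$ for all $s$. Since $\tilde g'$ is constant on each of $(-\infty,-\delta]$ and $[\delta,\infty)$, we have $\tilde g'(\Phi_{0,s}(y))=\tilde g'(Y_s)$ whenever $|Y_s|>3\eta$. Using (6) again,
$$|\partial_y\Phi_{0,T}(y)-\partial_y\Phi_{0,T}(X_0)|\le a_1e^{-a_0T}\int_0^T\mathbb I\{|Y_s|\le3\eta\}\,ds.$$
By (4),
$$|h_y(\Phi_{0,T}(y),Z_T)-h_y(Y_T,Z_T)|\le CH\eta\,w(Y_T,Z_T)^{m-2}.$$

Now $f_y(0,y)$ is the average over $B_1$ of $h_y(\Phi_{0,T}(y),Z_T)\,\partial_y\Phi_{0,T}(y)$. Put $W=w(Y_0,Z_0)^m+w(Y_T,Z_T)^m$, which dominates $w(Y_0,Z_0)\,w(Y_T,Z_T)^{m-1}$. The last two displays give
$$\mathbb E\,R(0,X_0)\le CHe^{-a_0T}\,\mathbb E\Big[W\Big(\eta+\mathbb I\{|Y_0|\le3\eta\}+\int_0^T\mathbb I\{|Y_s|\le3\eta\}\,ds\Big)\Big].$$
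Lemmas 1 and 3 now yield (EC.5).

**Step 2: from the queue to the spliced process.** Condition on $(Z,X_0)$. Then $\sup_{0\le t\le T}|X_t|$ has all moments, because the queue is nonnegative and receives a Poisson number of arrivals. So Dynkin's formula applies to $F(t,X_t)$. Taking expectations and using Lemma 2 and (EC.5),
$$|\mathbb EF(T,X_T)-\mathbb EF(0,X_0)|\le C\,\frac{\delta+\Gamma}\eta\int_0^T\mathbb E\,R(t,X_t)\,dt\le CH(\delta+\Gamma).$$

At time $T$ we have $F(T,\cdot)=h(\cdot,Z_T)*\rho_\eta$. Since $\rho$ is even, Taylor's formula, (4) and Lemma 1 give
$$|\mathbb EF(T,X_T)-\pi^X(h)|\le CH\eta^2=CH\delta.$$
At time $0$, (6), (4) and Lemma 1 give $|\mathbb EF(0,X_0)-\mathbb Eh(Y_T,Z_T)|\le CHe^{-a_0T}$. Altogether,
$$|\pi^X(h)-\mathbb Eh(Y_T,Z_T)|\le CH\big(\delta+\Gamma+e^{-a_0T}\big).\tag{EC.6}$$

**Step 3: from the spliced process to the diffusions.** Let $(Y^D_t,Z^D_t)_{t\ge0}$ be stationary and driven by the same $B_1$ and $B_2$ as $(Y,Z)$.

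For $D=\mathrm{CIR}$, the laws $\pi^X$ and $\pi^D$ have the same intensity marginal. We may therefore take $Z_0^D=Z_0$, and then $Z^D=Z$. For $D=\mathrm{OU}$,
$$Z_t-Z^D_t=e^{-\kappa t}(Z_0-Z_0^D)+\sigma\int_0^te^{-\kappa(t-s)}\big(\sqrt{1+\varepsilon Z_s}-1\big)\,dB_2(s).$$
Since $|\sqrt{1+\varepsilon Z_s}-1|\le\varepsilon|Z_s|$, Itô's isometry gives $\|Z_t-Z_t^D\|_2\le C(e^{-\kappa t}+\varepsilon)$.

In both cases the Brownian terms cancel in $Y-Y^D$. As $g$ has slope at least $a_0$ and $|\tilde g-g|\le a_1\delta$,
$$|Y_T-Y_T^D|\le e^{-a_0T}|Y_0-Y_0^D|+\int_0^Te^{-a_0(T-t)}\big(|Z_t-Z^D_t|+a_1\delta\big)\,dt.$$
Hence the $L^2$ distance between $(Y_T,Z_T)$ and $(Y^D_T,Z^D_T)$ has limit superior at most $Ce_D$, where $e_{\mathrm{CIR}}=\delta$ and $e_{\mathrm{OU}}=\varepsilon$. By (4), the Cauchy–Schwarz inequality and Lemma 1,
$$\limsup_{T\to\infty}|\mathbb Eh(Y_T,Z_T)-\pi^D(h)|\le CHe_D.$$
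Letting $T\to\infty$ in (EC.6) completes the proof. ∎

### EC.2.2 The Probability of Being near Full Occupancy

**Lemma 3.** *For all $s,t\ge0$,*
$$\mathbb E\big[w(Y_t,Z_t)^m\,\mathbb I\{|Y_s|\le3\eta\}\big]\le C\eta.$$

*Proof.* **Step 1: shifting the noise.** Let $K=56e^{3\kappa+a_1}/\sigma$, and define $\hat B_2$ by
$$d\hat B_2(\tau)=dB_2(\tau)+K\eta\,\mathbb I\{s-1\le\tau\le s\}\,d\tau.$$
Construct $(\hat X,\hat Z,\hat Y)$ exactly as $(X,Z,Y)$, from the same state $(X_{-1},Z_{-1})$ and the same $B_1$, but with $\hat B_2$ in place of $B_2$. The coupling of the two queues is specified in Step 3.

By the Cameron–Martin theorem (Karatzas and Shreve 1991, Section 3.5), the law of $\hat B_2$ has density
$$L=\exp\big(K\eta\,[B_2(s)-B_2(s-1)]-K^2\eta^2/2\big)$$
with respect to that of $B_2$. Thus $\mathbb E\,\Psi(\hat Y,\hat Z)=\mathbb E[L\,\Psi(Y,Z)]$ for every functional $\Psi$ with $\Psi(Y,Z)\in L^2$. Since $\|L-1\|_2^2=e^{K^2\eta^2}-1\le C\eta^2$,
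$$\big|\mathbb E\,\Psi(\hat Y,\hat Z)-\mathbb E\,\Psi(Y,Z)\big|\le C\eta\,\|\Psi(Y,Z)\|_2.\tag{EC.7}$$

**Step 2: the intensity moves up.** Let $S=\sqrt{1+\varepsilon Z}$ and $\hat S=\sqrt{1+\varepsilon\hat Z}$. Both are positive, since their laws are equivalent. By Itô's formula,
$$dS=\Big(\frac\nu S-\frac\kappa2S\Big)d\tau+\frac{\sigma\varepsilon}2\,dB_2,\qquad\nu=\frac\kappa2-\frac{\sigma^2\varepsilon^2}8\in\Big(0,\frac\kappa2\Big].$$
The difference $\hat S-S$ starts at zero and solves
$$\frac d{d\tau}(\hat S-S)=-\Big(\frac\kappa2+\frac\nu{S\hat S}\Big)(\hat S-S)+\frac{\sigma\varepsilon K\eta}2\,\mathbb I\{s-1\le\tau\le s\}.$$
So $\hat S\ge S$, and $J:=\hat Z-Z=(S+\hat S)(\hat S-S)/\varepsilon$ is nonnegative at all times.

Let $G$ be the event that $S\ge1/2$ throughout $[s-1,s]$. On $G$, the damping coefficient above is at most $3\kappa$ on that interval, and $S+\hat S\ge1$ there. Hence $J_\tau\ge\frac12\sigma K\eta\,e^{-3\kappa}(\tau-s+1)$ for $\tau\in[s-1,s]$. By the choice of $K$,
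$$M:=\int_{-1}^se^{-a_1(s-\tau)}J_\tau\,d\tau\ge14\eta\qquad\text{on }G.\tag{EC.8}$$
Off $G$, $|Z|$ exceeds $3/(4\varepsilon)$ somewhere in $[s-1,s]$. Markov's inequality and Lemma 1, with an even $p\ge(1+\alpha)/(1-\alpha)$, give
$$\mathbb P(G^c)\le C\varepsilon^p\le C\eta^2.\tag{EC.9}$$

**Step 3: the spliced process moves up.** Condition on $(Z,\hat Z)$. On $[-1,0]$, realize $\hat X$ as $X+\delta N$, where $N$ counts extra customers. The process $N$ starts at $0$, increases by one at rate $J_\tau/\delta$, and decreases by one at rate
$$[g(X+\delta N)-g(X)]/\delta\le a_1N.$$
By (2), $\hat X$ then has the correct transition rates. Moreover, $N$ dominates an initially empty infinite-server queue with arrival rate $J_\tau/\delta$ and service rate $a_1$. So $N_0$ is stochastically at least a Poisson variable with mean $\delta^{-1}\int_{-1}^0e^{a_1\tau}J_\tau\,d\tau$.

After time $0$, (5) shows that $\frac d{d\tau}(\hat Y-Y)=J-q\,(\hat Y-Y)$ for some $q_\tau\in[a_0,a_1]$. Therefore $\hat Y\ge Y$ at all times, and
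$$\hat Y_s-Y_s\ge e^{-a_1s}\delta N_0+\int_0^se^{-a_1(s-\tau)}J_\tau\,d\tau.$$
The Laplace transform of the Poisson law, together with $1-e^{-x}\ge x/2$ for $x=e^{-a_1s}\in(0,1]$, gives
$$\mathbb E\big[e^{-(\hat Y_s-Y_s)/\delta}\,\big|\,Z,\hat Z\big]\le e^{-M/(2\delta)}.$$

Let $E=\{\hat Y_s-Y_s>6\eta\}$. On $G$, (EC.8) and Markov's inequality bound the conditional probability of $E^c$ by $e^{(6\eta-7\eta)/\delta}=e^{-1/\eta}\le\eta^2$. With (EC.9),
$$\mathbb P(E^c)\le C\eta^2.\tag{EC.10}$$

**Step 4: a monotone test function.** Let $\xi$ be one of $1$, $Y_t$, $Z_t$, and let $\hat\xi\ge\xi$ be its shifted counterpart. The function
$$\psi(x,y)=(x^+)^m\,\mathbb I\{y>3\eta\}-(x^-)^m\,\mathbb I\{y\le3\eta\}$$
is nondecreasing in each argument, so $\psi(\hat\xi,\hat Y_s)-\psi(\xi,Y_s)\ge0$ everywhere. On $E\cap\{|Y_s|\le3\eta\}$ we have $Y_s\le3\eta<\hat Y_s$, so there this difference equals $(\hat\xi^+)^m+(\xi^-)^m\ge|\xi|^m$. Consequently,
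$$\mathbb E\big[|\xi|^m\,\mathbb I\{|Y_s|\le3\eta\}\big]\le\mathbb E\,\psi(\hat\xi,\hat Y_s)-\mathbb E\,\psi(\xi,Y_s)+\mathbb E\big[|\xi|^m\,\mathbb I_{E^c}\big].$$
By (EC.7), (EC.10) and the Cauchy–Schwarz inequality, the right side is at most $C\eta\,(\mathbb E\,\xi^{2m})^{1/2}$. This is at most $C\eta$ by Lemma 1. Summing over the three choices of $\xi$ proves the lemma. ∎

### EC.2.3 Sharpness

*Proof of Proposition 1.* The function $y^2g(y)$ is $C^2$ and homogeneous of degree three, so $h$ satisfies (4) as stated. By Lemma 1, the generator of either process applied to a polynomial has stationary mean zero. Since $h$ is the CIR generator applied to $y^3$, we get $\pi^{\mathrm{CIR}}(h)=0$.

Let $(X,Z)$ have law $\pi^X$, and let $b$ and $A$ be as in (EC.1). The generator of $(X,Z)$ maps $y,\ y^2,\ y^3,\ yu$ to
$$b,\qquad2yb+2A,\qquad3y^2b+6yA+\delta^2b,\qquad ub-\kappa yu.$$
Write $V=\operatorname{Cov}(X,g(X))$, and recall that $\mathbb EZ=0$. The first two identities give $\mathbb E[\beta+g(X)]=0$, $\mathbb EA=r$, and $\mathbb E[XZ]=V-r$. The third then gives
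$$\pi^X(h)=-3\delta\,\mathbb E\big[X(Z+\beta+g(X))\big]=-3\delta\,(2V-r).$$
The fourth gives $\operatorname{Var}Z=\operatorname{Cov}(Z,g(X)+\kappa X)$, and hence $\operatorname{Var}Z\le(a_1+\kappa)^2\operatorname{Var}X$. Since $g(y)-a_0y$ is nondecreasing and $\operatorname{Var}Z=\sigma^2/(2\kappa)$,
$$V\ge a_0\operatorname{Var}X\ge\frac{a_0\sigma^2}{2\kappa(a_1+\kappa)^2}.$$
Finally, $r\to0$ because $\alpha>0$. ∎
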